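\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\varepsilon}
\def\p{\partial}
\def\dif{{\mathord{{\rm d}}}}
\def\mD{{\mathbb D}}
\def\mG{{\mathbb G}}
\def\mH{{\mathbb H}}
\def\mK{{\mathbb K}}
\def\mR{{\mathbb R}}
\def\sL{{\mathscr L}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\allowdisplaybreaks

\begin{document}

\title[Critical heat kernels by Euler products]{Heat kernel estimates for the critical fractional diffusion operator by Euler products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Xie and Zhang on the heat kernel of $a\Delta^{\frac12}+b\cdot\nabla+c$, where $a,b$ are H\"older continuous in space and $c$ lies in a generalized Kato class. For $c=0$ the kernel is a limit of finite products of Poisson kernels. Its upper bound and its gradient estimate come from two inductions on the number of factors. Neither Levi's series nor a maximum principle is used, and $\Delta^{\frac12}$ is applied only to test functions.
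\end{abstract}

\maketitle

\section{Introduction and Main Result}

Let $\alpha\in(0,2)$. We take the fractional Laplacian on $\mR^d$ without a normalizing constant:
$$
\Delta^{\frac\alpha2}f(x)=\mathrm{p.v.}\int_{\mR^d}\frac{f(x+w)-f(x)}{|w|^{d+\alpha}}\dif w.
$$
Its heat kernel is comparable to $t(|x|+t^{1/\alpha})^{-d-\alpha}$. For $\alpha\in(1,2)$, Bogdan and Jakubowski \cite{BJ} showed that this remains true on bounded time intervals after adding a drift $b\cdot\nabla$ from a Kato class. Their argument treats the drift as a term of lower order, which it no longer is when $\alpha=1$.

The critical case was settled by Xie and Zhang \cite{XZ} with Levi's method. Most of their proof goes into showing that the sum of Levi's series is H\"older continuous, and that $\p_t$, $\nabla$ and $\Delta^{\frac12}$ can be applied to its singular potential. A maximum principle and a uniqueness theorem then give conservativeness and the Chapman--Kolmogorov (C-K) equation. Chen and Zhang \cite{CZ1,CZ2} developed Levi's method for general stable-like operators. Knopova and Kulik \cite{KK} (see also \cite{Ku}) allowed drifts for $\alpha\leq1$. They identified the sum of the series by means of approximate fundamental solutions and the positive maximum principle. Menozzi and Zhang \cite{MZ} proved two-sided and gradient estimates for all $\alpha\in(0,2)$ and unbounded drifts. They start from the stochastic equation with smooth coefficients, for which separate a priori bounds are needed, and then combine parametrix expansions, probabilistic estimates and compactness.

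We return to the operator of \cite{XZ},
$$
\sL(t):=a(t,x)\Delta^{\frac12}+b(t,x)\cdot\nabla+c(t,x),\qquad (t,x)\in[0,\infty)\times\mR^d,
$$
and give an elementary proof of their main theorem. The H\"older space $\mH^\beta$ and the Kato class $\mK^\gamma_d$ are recalled in Definition \ref{Def}.

\begin{theorem}\label{Main}
Let $0<a_0\leq a\leq a_1$, let $a,b\in\mH^\beta$ with $\beta\in(0,1)$, and let $c\in\mK^1_d$. There is a continuous function $p(t,x;s,y)$, defined for $0\leq s<t$ and $x,y\in\mR^d$, with the following properties. In {\rm(iii)--(v)}, $T>0$ is arbitrary, $t-s\leq T$, and the constants $\kappa_i>0$ do not depend on $s,t,x,x',y$.
\begin{enumerate}[\rm(i)]
\item (C-K equation) If $s<r<t$, then
\begin{equation}\label{CK}
p(t,x;s,y)=\int_{\mR^d}p(t,x;r,z)p(r,z;s,y)\dif z.
\end{equation}
\item (Generator) Put $P_{t,s}f(x):=\int p(t,x;s,y)f(y)\dif y$. If $f$ is bounded and continuous, then $P_{t,s}f(x)\to f(x)$ as $t\downarrow s$. If $a,b,c\in C([0,\infty);L^1_{\rm loc}(\mR^d))$ and $f,g\in C_0^\infty(\mR^d)$, then
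\begin{equation}\label{Gen}
\lim_{t\downarrow s}\frac1{t-s}\int_{\mR^d}g\,(P_{t,s}f-f)\dif x=\int_{\mR^d}g\,\sL(s)f\dif x,\qquad s\geq0.
\end{equation}
\item (Two-sided estimates)
$$
\frac{\kappa_2(t-s)}{(|x-y|+t-s)^{d+1}}\leq p(t,x;s,y)\leq\frac{\kappa_1(t-s)}{(|x-y|+t-s)^{d+1}}.
$$
\item (H\"older estimate) If $c\in\mK^{1-\gamma}_d$ with $\gamma\in(0,1)$, then
\begin{align*}
|p(t,x;s,y)-p(t,x';s,y)|&\leq\kappa_3(|x-x'|^\gamma\wedge1)(t-s)^{1-\gamma}\\
&\quad\times\big\{(|x-y|+t-s)^{-d-1}+(|x'-y|+t-s)^{-d-1}\big\}.
\end{align*}
\item (Gradient estimate) If $c\in\mH^\gamma$ with $\gamma\in(0,1)$, then $p$ is continuously differentiable in $x$ and
$$
|\nabla_xp(t,x;s,y)|\leq\kappa_4(|x-y|+t-s)^{-d-1}.
$$
\end{enumerate}
\end{theorem}

This is Theorem 1.1 of the 2012 preprint \cite{XZ}, except that the lower bound is claimed there only for $a$ independent of $x$. Lower bounds for variable $a$ are by now known as well (see \cite{KK,MZ}), so it is the proof that is new here. Uniqueness and the pointwise backward equation, which \cite{XZ} obtains for $c=0$ along the way, are not part of the theorem. We neither use nor prove them.

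The idea is that, up to a constant factor in $a$, the operator $a\Delta^{\frac12}+b\cdot\nabla$ differentiates the harmonic extension in the direction $(a,b)$. So one Euler step consists in evaluating the harmonic extension at a displaced point of the upper half-space. Products of such steps are positive, have mass one and satisfy the C-K equation by construction. Displacements add exactly, so every error term is a difference of two values of one smooth function, and the mean value theorem controls it. Since the products are finite, no a priori bound is needed to start the estimates.

Several ingredients come from earlier work. The telescoping sum in Lemma \ref{Up} is the discrete parametrix identity of Konakov and Mammen \cite{KMa}. Konakov and Menozzi \cite{KMe} used it for stable noise, with smooth coefficients and, when $\alpha\leq1$, without drift. Densities have been constructed as limits of Euler densities in \cite{HRZ} for Brownian noise and in \cite{FJM} for additive stable noise with $\alpha>1$. Lemma \ref{Gr} is a discrete counterpart of the gradient arguments in \cite{MPZ,MZ}, which freeze the coefficients and absorb the error. The harmonic extension is a standard tool for critical drift equations \cite{CV,Si}. Our lower bound is an analytic form of the usual one-jump argument (see \cite{CK,CZ1}). The potential is added by the perturbation series, as in \cite{BHJ} and \cite[Section 4]{XZ}. Apart from classical properties of the Poisson kernel, everything we use is proved below.

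Section 2 collects the facts about the Poisson kernel and a continuity criterion. Section 3 treats the case $c=0$, and Section 4 completes the proof.

We write $f\preceq g$ for $f\leq Cg$, and $f\asymp g$ when $f\preceq g\preceq f$. The constants $C$ may depend on $d$, the coefficients, the exponents and the test functions. They never depend on the step size $h$ or on the time and space variables. Spatial integrals without a domain are over $\mR^d$.

\section{Preliminaries}

For $\gamma\in\mR$ we put
$$
\varrho_\gamma(t,x):=t^\gamma(|x|+t)^{-d-1},\qquad \varrho_\gamma(t,x;s,y):=\varrho_\gamma(t-s,x-y).
$$
By scaling,
\begin{equation}\label{Int}
\int|x|^\theta\varrho_0(t,x)\dif x=C_\theta\,t^{\theta-1},\qquad\theta\in[0,1).
\end{equation}
For $s<r<t$, one of the numbers $|x-z|+t-r$ and $|z-y|+r-s$ is at least half of $|x-y|+t-s$. This gives the 3P inequality (cf.\ \cite{BJ})
\begin{equation}\label{3P}
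\varrho_0(t,x;r,z)\varrho_0(r,z;s,y)\preceq\big(\varrho_0(t,x;r,z)+\varrho_0(r,z;s,y)\big)\varrho_0(t,x;s,y).
\end{equation}

\begin{definition}\label{Def}
A Borel function $f$ on $[0,\infty)\times\mR^d$ belongs to $\mH^\beta$ if it is bounded and $|f(t,x)-f(t,y)|\leq C|x-y|^\beta$ for all $t,x,y$. A locally integrable Borel function $c$, extended by zero to $t<0$, belongs to $\mK^\gamma_d$ if
$$
K_\gamma(\eps):=\sup_{t\geq0,\,x\in\mR^d}\int_0^\eps\!\!\int\varrho_\gamma(u,y)\big(|c(t+u,x-y)|+|c(t-u,x-y)|\big)\dif y\dif u
$$
tends to zero as $\eps\downarrow0$.
\end{definition}

By \eqref{Int}, bounded functions belong to $\mK^\gamma_d$ for every $\gamma>0$.

\begin{lemma}
For $\theta\in[0,1)$ and $s<r<t$,
\begin{equation}\label{Conv}
\begin{split}
&\int(|x-z|^\theta\wedge1)\varrho_0(t,x;r,z)\varrho_0(r,z;s,y)\dif z\\
&\qquad\preceq\big((t-r)^{\theta-1}+(r-s)^{-1}\big)\varrho_0(t,x;s,y).
\end{split}
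\end{equation}
For $\theta\in(0,1]$ and $0\leq s<t$,
\begin{equation}\label{Kato}
\int_s^t\!\!\int\varrho_\theta(t,x;r,z)|c(r,z)|\varrho_1(r,z;s,y)\dif z\dif r\preceq K_\theta(t-s)\varrho_1(t,x;s,y).
\end{equation}
\end{lemma}

\begin{proof}
The first estimate follows from \eqref{3P} and \eqref{Int}. For the second, multiply \eqref{3P} by $(t-r)^\theta(r-s)$. This factor is at most $t-s$ times each of $(t-r)^\theta$ and $(r-s)^\theta$, so
$$
\varrho_\theta(t,x;r,z)\varrho_1(r,z;s,y)\preceq\big(\varrho_\theta(t,x;r,z)+\varrho_\theta(r,z;s,y)\big)\varrho_1(t,x;s,y).
$$
Now integrate against $|c|$.
\end{proof}

We write points of the upper half-space $\mR^{d+1}_+$ as $X=(\tau,x)$ and call $\tau>0$ the height. We identify $x\in\mR^d$ with $(0,x)$, and denote the gradient in $\mR^{d+1}$ by $D$. The Poisson kernel and the harmonic extension of a bounded function $f$ are
$$
\rho(X):=A_d\,\tau|X|^{-d-1},\qquad\bar f(X):=\int\rho(X-z)f(z)\dif z,
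$$
where $A_d:=\pi^{-\frac{d+1}2}\Gamma(\frac{d+1}2)$. The Fourier transform of $\rho(\tau,\cdot)$ is $e^{-\tau|\xi|}$ \cite[Chapter III]{St}. Hence $\rho(\tau,\cdot)$ has mass one and, for $X,Y\in\mR^{d+1}_+$,
\begin{equation}\label{Semi}
\int\rho(X-z)\rho(z+Y)\dif z=\rho(X+Y),\qquad\int\rho(X-z)\bar f(z+Y)\dif z=\bar f(X+Y).
\end{equation}
If $f\in C_0^\infty(\mR^d)$, the same Fourier formula shows that $\bar f$ is smooth up to the boundary, with bounded derivatives. Letting $\tau\downarrow0$ in $\tau^{-1}(\bar f(\tau,x)-f(x))$ gives $\p_\tau\bar f(0,x)=A_d\Delta^{\frac12}f(x)$. Thus
\begin{equation}\label{Obl}
\sL_{a,b}(t)f:=a\Delta^{\frac12}f+b\cdot\nabla f=V(t,\cdot)\cdot D\bar f(0,\cdot),\qquad V:=(a/A_d,\,b).
\end{equation}

We say that $Y\in\mR^{d+1}_+$ has \emph{size} $t$ if its height is $\succeq t$ and $|Y|\preceq t$.

\begin{lemma}
If $Y$ and $Y'$ have size $t$, then for all $x\in\mR^d$ and $j=1,2$,
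\begin{gather}
\rho(x+Y)\asymp\varrho_1(t,x),\qquad|D^j\rho(x+Y)|\preceq t^{1-j}\varrho_0(t,x),\label{Size}\\
|\rho(x+Y)-\rho(x+Y')|\preceq|Y-Y'|\varrho_0(t,x).\label{MV}
\end{gather}
\end{lemma}

\begin{proof}
We have $|x+Y|\succeq t\succeq|Y|$ and $|x|\leq|x+Y|+|Y|$, so $|x+Y|\asymp|x|+t$. The formula for $\rho$ defines a smooth function on $\mR^{d+1}\setminus\{0\}$, homogeneous of degree $-d$. Therefore $|D^j\rho(X)|\preceq|X|^{-d-j}$, and \eqref{Size} follows. Every point of the segment $[Y,Y']$ has size $t$, which gives \eqref{MV}.
\end{proof}

Put $V_{t,s}(z):=\int_s^tV(r,z)\dif r$ and $\omega(u):=u^\beta\wedge1$. Then $V_{t,s}(z)$ has size $t-s$, its height is at least $\lambda(t-s)$ with $\lambda:=a_0/A_d$, and
\begin{equation}\label{HolV}
|V_{t,s}(z)-V_{t,s}(z')|\preceq(t-s)\,\omega(|z-z'|).
\end{equation}
The frozen kernel
$$
p_0(t,x;s,y):=\rho\big(x-y+V_{t,s}(y)\big)
$$
satisfies $p_0\asymp\varrho_1$ and $\int p_0\dif x=1$.

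Let $\mD_T:=\{(t,x;s,y):0\leq s<t<s+T\}$. Let $\mG_h:=\{0,h,2h,\dots\}$ for $h>0$, and $\mG_0:=[0,\infty)$. The next lemma will give both the compactness of the Euler products and the continuity of $p$.

\begin{lemma}\label{Cont}
Let $T\leq1$ and $h\geq0$. Let $k$ be a Borel function on the points of $\mD_T$ with times in $\mG_h$. Suppose that $k$ satisfies the C-K equation, that $|k|\preceq\varrho_1$, and that for some nondecreasing $\mu$,
\begin{equation}\label{L1}
\sup_y\int|k-p_0|(t,x;s,y)\dif x+\sup_x\int|k-p_0|(t,x;s,y)\dif y\leq\mu(t-s).
\end{equation}
Let $\zeta=(t,x;s,y)$ and $\zeta'=(t',x';s',y')$ be two such points. If $\eps>0$ satisfies $|\zeta-\zeta'|\leq\eps^2$ and $h\leq\eps\leq(t-s)/10$, then
$$
|k(\zeta)-k(\zeta')|\preceq(t-s)^{-d}\big(\mu(4\eps)+\eps^\beta\big).
$$
\end{lemma}

\begin{proof}
Choose $s_1,t_1\in\mG_h$ with $s_1-s$ and $t-t_1$ in $[2\eps,3\eps]$. Then $s_1-s'$ and $t'-t_1$ lie in $[\eps,4\eps]$. Write
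$$
k(\zeta)=\iint k(t,x;t_1,z)\,k(t_1,z;s_1,w)\,k(s_1,w;s,y)\dif z\dif w,
$$
and write $k(\zeta')$ with the same middle factor. This factor is $O((t-s)^{-d})$, and the outer factors are bounded in $L^1(\dif z)$ and $L^1(\dif w)$. So it suffices to show that each outer factor changes by $O(\mu(4\eps)+\eps^\beta)$ in $L^1$ when $\zeta$ is replaced by $\zeta'$. By \eqref{L1} we may put $p_0$ in place of $k$. The two versions of the left factor are then $\rho(x-z+Y)$ with
$$
Y=V_{t,t_1}(z)\quad\text{and}\quad Y=x'-x+V_{t',t_1}(z),
$$
and those of the right factor are $\rho(w-y+Y)$ with
$$
Y=V_{s_1,s}(y)\quad\text{and}\quad Y=y-y'+V_{s_1,s'}(y').
$$
All four vectors have size $\eps$. By \eqref{HolV}, the vectors of each pair differ by $O(\eps^2+\eps^{1+2\beta})$. By \eqref{MV} and \eqref{Int}, the change in $L^1$ is $O(\eps+\eps^{2\beta})=O(\eps^\beta)$.
\end{proof}

\section{Heat kernel of $\sL_{a,b}=a\Delta^{\frac12}+b\cdot\nabla$}

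Fix $h>0$. Until Theorem \ref{Tab}, all times belong to $\mG_h$, and sums over $r$ run over $\mG_h$. Guided by \eqref{Obl}, we define the Euler step and its products by
$$
E_rf(x):=\bar f\big(x+V_{r,r-h}(x)\big),\qquad P^h_{t,s}:=E_tE_{t-h}\cdots E_{s+h},\qquad P^h_{s,s}:=I.
$$
The operator $E_r$ has the kernel $\rho(x-y+V_{r,r-h}(x))$, which is a probability density in $y$. So for $s<t$ the operator $P^h_{t,s}$ has a bounded positive kernel $p^h(t,x;s,y)$, which has mass one in $y$ and satisfies the C-K equation. For any bounded functions $\phi_r$ we have the telescoping identity
\begin{equation}\label{Tel}
P^h_{t,s}\phi_s-\phi_t=\sum_{s<r\leq t}P^h_{t,r}\big(E_r\phi_{r-h}-\phi_r\big).
\end{equation}
It also holds with $\phi_s=\delta_y$, if we read $P^h_{r,s}\delta_y$ as $p^h(r,\cdot\,;s,y)$.

\begin{lemma}\label{Up}
There is $T_1\in(0,1]$, independent of $h$, such that for $0<t-s\leq T_1$,
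\begin{equation}\label{Err}
|p^h-p_0|(t,x;s,y)\preceq\omega(|x-y|+t-s)\,\varrho_1(t,x;s,y).
\end{equation}
In particular $p^h\preceq\varrho_1$, and $p^h$ satisfies \eqref{L1} with $\mu(u)=Cu^\beta$.
\end{lemma}

\begin{proof}
Apply \eqref{Tel} with $\phi_s=\delta_y$ and $\phi_r=p_0(r,\cdot\,;s,y)$ for $r>s$. By \eqref{Semi}, the function $q_r:=E_r\phi_{r-h}-\phi_r$ is
$$
q_r(z)=\rho\big(z-y+V_{r-h,s}(y)+V_{r,r-h}(z)\big)-\rho\big(z-y+V_{r-h,s}(y)+V_{r,r-h}(y)\big).
$$
Both displacements have size $r-s$. Hence \eqref{MV} and \eqref{HolV} give
$$
(p^h-p_0)(t,x;s,y)=\sum_{s<r\leq t}P^h_{t,r}q_r(x),\qquad|q_r(z)|\preceq h\,\omega(|z-y|)\varrho_0(r,z;s,y).
$$

We prove $p^h\leq N\varrho_1$ by induction on the number of steps, with $N$ chosen below. The implied constants do not depend on $N$ or $T_1$. Put $R:=|x-y|+t-s$ and split the integral $P^h_{t,r}q_r(x)$ in two parts.

If $|z-y|+r-s\geq R/2$, then $|q_r(z)|\preceq h\,\omega(R)R^{-d-1}$, because $\omega(u)u^{-d-1}$ is decreasing. As $P^h_{t,r}1=1$, these $z$ contribute $O(h\,\omega(R)R^{-d-1})$. This also covers the term $r=t$, where $z=x$.

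For the other $z$ we have $|x-z|+t-r\geq R/2$, so the induction hypothesis gives $p^h(t,x;r,z)\preceq N(t-s)R^{-d-1}$. Moreover $\int|q_r|\dif z\preceq h(r-s)^{\beta-1}$ by \eqref{Int}.

Summing over $r$, we find a constant $C$ such that $p_0\leq C\varrho_1$ and
$$
|p^h-p_0|(t,x;s,y)\leq C\big(\omega(R)+N(t-s)^\beta\big)\varrho_1(t,x;s,y).
$$
The induction closes with $N=4C$ and $CT_1^\beta\leq\frac12$. Since $(t-s)^\beta\leq\omega(R)$, we obtain \eqref{Err}. The last assertion follows from \eqref{Int}.
\end{proof}

The Euler products are in general not differentiable in $x$. However, each step uses the harmonic extension only at heights at least $\lambda h$, so a gradient bound at these heights can be propagated.

\begin{lemma}\label{Gr}
Fix $s,y$ and let $U^h_t$ be the harmonic extension of $p^h(t,\cdot\,;s,y)$. There is $T_2\in(0,T_1]$, independent of $h,s,y$, such that for $0<t-s\leq T_2$ and $\tau\geq\lambda h$,
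\begin{align}
|DU^h_t(\tau,x)|&\preceq\varrho_0(t,x;s,y),\label{D1}\\
|D^2U^h_t(\tau,x)|&\preceq(t-s)^{-d-2}+(t-s)^{-d-1}\tau^{\beta-1}.\label{D2}
\end{align}
\end{lemma}

\begin{proof}
We drop the superscript of $U^h_t$. For $\xi\in\mR^d$ and $r-h>s$, put
$$
e_r(z):=U_{r-h}\big(z+V_{r,r-h}(z)\big)-U_{r-h}\big(z+V_{r,r-h}(\xi)\big).
$$
The first term is $p^h(r,z;s,y)$, so \eqref{Semi} gives $\bar e_r(Y)=U_r(Y)-U_{r-h}(Y+V_{r,r-h}(\xi))$. Take $Y=X+V_{t,r}(\xi)$ and sum over $m<r\leq t$, where $s<m\leq t$. This yields
\begin{equation}\label{Fwd}
\begin{split}
U_t(X)&=\int\rho\big(X-z+V_{t,m}(\xi)\big)p^h(m,z;s,y)\dif z\\
&\quad+\sum_{m<r\leq t}\int\rho\big(X-z+V_{t,r}(\xi)\big)e_r(z)\dif z.
\end{split}
\end{equation}
We differentiate \eqref{Fwd} in $X=(\tau,x)$ with $\xi$ and $m$ fixed, and afterwards set $\xi=x$. Given $\delta\in(0,\frac12]$, we let $m$ be the smallest grid time with $t-m\leq\delta(t-s)$. Then
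\begin{equation}\label{m}
m-s\geq(t-s)/2,\qquad t+h-m>\delta(t-s).
\end{equation}

(1) We prove $|DU_t(\tau,x)|\leq M\varrho_0(t,x;s,y)$ for $\tau\geq\lambda h$ by induction on $t$. In this step the implied constants do not depend on $M,\delta,T_2$. For $t=s+h$ the sum in \eqref{Fwd} is empty, and no hypothesis is needed.

For $m\leq r\leq t$, the vector $(\tau,0)+V_{t,r}(x)$ has size $\tau+t-r\succeq t+h-r$. By \eqref{Size},
$$
\big|D\rho\big(X-z+V_{t,r}(x)\big)\big|\preceq\varrho_0(t+h,x;r,z).
$$
We use Lemma \ref{Up}, \eqref{Conv} with $\theta=0$, and \eqref{m}. The gradient of the first term in \eqref{Fwd} is then bounded by a constant times
$$
\Big(\frac{m-s}{t+h-m}+1\Big)\varrho_0(t+h,x;s,y)\preceq\delta^{-1}\varrho_0(t,x;s,y).
$$
The segment joining the two arguments of $U_{r-h}$ in $e_r(z)$ lies at heights at least $\lambda h$, and within distance $Ch$ of $z$. Also $r-h-s\geq h$. So the mean value theorem, \eqref{HolV} and the induction hypothesis give
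\begin{equation}\label{er}
|e_r(z)|\preceq Mh\,\omega(|x-z|)\varrho_0(r,z;s,y).
\end{equation}
By \eqref{Conv} with $\theta=\beta$ and \eqref{m}, the gradient of the sum in \eqref{Fwd} is bounded by a constant times
$$
M\sum_{m<r\leq t}h\big((t+h-r)^{\beta-1}+(r-s)^{-1}\big)\varrho_0(t,x;s,y)\preceq M(T_2^\beta+\delta)\varrho_0(t,x;s,y).
$$
Altogether,
$$
|DU_t(\tau,x)|\leq C\big(\delta^{-1}+M(T_2^\beta+\delta)\big)\varrho_0(t,x;s,y).
$$
Fix $\delta$ and $T_2$ with $C(T_2^\beta+\delta)\leq\frac12$, and take $M=2C/\delta$. This closes the induction and proves \eqref{D1}.

(2) Now differentiate \eqref{Fwd} twice. By \eqref{m}, Lemma \ref{Up} and \eqref{er},
$$
p^h(m,z;s,y)\preceq(t-s)^{-d},\qquad|e_r(z)|\preceq h|x-z|^\beta(t-s)^{-d-1}.
$$
Hence \eqref{Size} and \eqref{Int} give
$$
|D^2U_t(\tau,x)|\preceq(t-s)^{-d}(\tau+t-m)^{-2}+(t-s)^{-d-1}\sum_{m<r\leq t}h(\tau+t-r)^{\beta-2}.
$$
Since $\tau\geq\lambda h$, we have $\tau+t-m\succeq t-s$, and the last sum is $\preceq\int_0^\infty(\tau+u)^{\beta-2}\dif u\preceq\tau^{\beta-1}$. This proves \eqref{D2}.
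\end{proof}

We can now let $h$ tend to zero.

\begin{theorem}\label{Tab}
There are $T_0\in(0,1]$ and a continuous function $p_{a,b}$ on $\mD_{T_0}$, with associated operators $P^{a,b}_{t,s}$, such that:
\begin{enumerate}[\rm(i)]
\item $p_{a,b}$ satisfies the C-K equation, $\int p_{a,b}\dif y=1$, and \eqref{L1} holds with $\mu(u)=Cu^\beta$.
\item For $f\in C_0^\infty(\mR^d)$,
\begin{equation}\label{Dyn}
P^{a,b}_{t,s}f-f=\int_s^tP^{a,b}_{t,r}\sL_{a,b}(r)f\dif r.
\end{equation}
\item $p_{a,b}\asymp\varrho_1$.
\item $p_{a,b}$ is continuously differentiable in $x$, $|\nabla_xp_{a,b}|\preceq\varrho_0$, and for $\gamma\in(0,1)$,
\begin{equation}\label{Hol}
\begin{split}
&|p_{a,b}(t,x;s,y)-p_{a,b}(t,x';s,y)|\\
&\qquad\preceq(|x-x'|^\gamma\wedge1)\big(\varrho_{1-\gamma}(t,x;s,y)+\varrho_{1-\gamma}(t,x';s,y)\big).
\end{split}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Start with $T_0=T_2$. By Lemma \ref{Up} and a diagonal argument, along a subsequence of $h=2^{-n}$ the kernels $p^h$ converge at every point of $\mD_{T_0}$ with dyadic rational coordinates. These points are dense. By Lemma \ref{Cont}, the limit extends to a continuous function $p_{a,b}$ on $\mD_{T_0}$, and
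$$
p^h(\zeta_h)\to p_{a,b}(\zeta)\quad\text{whenever $\zeta_h\to\zeta\in\mD_{T_0}$ and $\zeta_h$ has its times in $\mG_h$.}
$$
We write $r_h$ for the smallest element of $\mG_h$ that is at least $r$, and approximate all times in this way. The bound $0\leq p^h\preceq\varrho_1$ permits dominated convergence. So \eqref{Err}, the bound $0\leq p_{a,b}\preceq\varrho_1$ and all assertions of (i) pass to the limit.

(ii) Since $D^2\bar f$ is bounded, Taylor's formula and \eqref{Obl} give
$$
E_rf-f=\int_{r-h}^r\sL_{a,b}(u)f\dif u+O(h^2),
$$
uniformly in $r$ and $x$. By \eqref{Tel} with $\phi_r\equiv f$,
$$
P^h_{t_h,s_h}f-f=\int_{s_h}^{t_h}P^h_{t_h,u_h}\sL_{a,b}(u)f\dif u+O(h).
$$
The integrand is bounded and converges pointwise for each $u\in(s,t)$. This proves \eqref{Dyn}.

(iii) Only the lower bound is left. By \eqref{Err} and $p_0\asymp\varrho_1$, it holds when $|x-y|+t-s$ is below a fixed constant. So after decreasing $T_0$,
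\begin{equation}\label{Near}
p_{a,b}(t,x;s,y)\succeq(t-s)^{-d}\quad\text{if }|x-y|\leq2(t-s).
\end{equation}
Now let $\ell:=t-s$, $|x-y|>2\ell$ and $B:=\{z:|z-y|\leq\ell\}$. Fix a nonzero smooth $\chi$ with $0\leq\chi\leq1$, supported in the unit ball, and put $f(z):=\chi((z-y)/\ell)$. On $B$ we have $|\sL_{a,b}(r)f|\preceq\ell^{-1}$ by scaling. Outside $B$ we have $\sL_{a,b}(r)f(z)=a(r,z)\int f(w)|z-w|^{-d-1}\dif w$. Therefore
$$
\sL_{a,b}(r)f(z)\geq C^{-1}\ell^d\varrho_0(\ell,z-y)-C\ell^{-1}\mathbf 1_B(z).
$$
Integrate this against $p_{a,b}(t,x;r,z)$, where $s<r<t$. In the first term, keep only $|z-x|\leq t-r$ and use \eqref{Near}. In the second, use the upper bound and the fact that $|x-z|\succeq|x-y|+\ell$ on $B$. We get
$$
P^{a,b}_{t,r}\sL_{a,b}(r)f(x)\geq\Big(C^{-1}-C\,\frac{t-r}{\ell}\Big)\ell^d\varrho_0(\ell,x-y).
$$
Take $m:=t-\eta\ell$ with a sufficiently small constant $\eta\in(0,\frac12]$. As $f(x)=0$, \eqref{Dyn} gives $P^{a,b}_{t,m}f(x)\succeq\ell^d\varrho_1(\ell,x-y)$. Finally $p_{a,b}(m,z;s,y)\succeq\ell^{-d}f(z)$ by \eqref{Near}. The C-K equation now yields
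$$
p_{a,b}(t,x;s,y)\succeq\ell^{-d}P^{a,b}_{t,m}f(x)\succeq\varrho_1(t,x;s,y).
$$

(iv) Let $U$ be the harmonic extension of $u:=p_{a,b}(t,\cdot\,;s,y)$. At each point of $\mR^{d+1}_+$, the derivatives of the extension of $p^h(t_h,\cdot\,;s_h,y)$ converge to those of $U$, by dominated convergence. So $U$ satisfies \eqref{D1} and \eqref{D2} for all $\tau>0$. By \eqref{D2}, $\sup_x|\p_\tau\nabla_xU(\tau,x)|$ is integrable near $\tau=0$. Hence $\nabla_xU(\tau,\cdot)$ converges uniformly as $\tau\downarrow0$. Since $U(\tau,\cdot)\to u$, we conclude that $u\in C^1$, and \eqref{D1} gives the gradient bound.

If $|x-x'|\leq t-s$, then \eqref{Hol} follows from the gradient bound on the segment $[x,x']$. Otherwise it follows from the upper bound, because then $t-s\leq(|x-x'|^\gamma\wedge1)(t-s)^{1-\gamma}$.
\end{proof}

\section{Proof of Theorem \ref{Main}}

In steps (1)--(4) we work on $\mD_{T_0}$ and decrease $T_0$ when necessary. Step (5) removes this restriction.

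\medskip
(1) \emph{Construction, C-K equation, two-sided estimates and continuity.} Put $\Theta_0:=p_{a,b}$ and
$$
\Theta_n(t,x;s,y):=\int_s^t\!\!\int p_{a,b}(t,x;r,z)c(r,z)\Theta_{n-1}(r,z;s,y)\dif z\dif r.
$$
By \eqref{Kato} and induction, $|\Theta_n|\leq C\big(CK_1(t-s)\big)^n\varrho_1$, and the same holds with $|c|$ in place of $c$. For small $T_0$, the series $p:=\sum_{n\geq0}\Theta_n$ therefore converges absolutely, and
\begin{equation}\label{Pert}
|p-p_{a,b}|\preceq K_1(t-s)\varrho_1.
\end{equation}
Decreasing $T_0$ again, we get $p\asymp\varrho_1$ from Theorem \ref{Tab}(iii).

The term $\Theta_n$ is an absolutely convergent integral, over $s<r_1<\dots<r_n<t$ and $z_1,\dots,z_n\in\mR^d$, of
$$
p_{a,b}(t,x;r_n,z_n)c(r_n,z_n)\cdots c(r_1,z_1)p_{a,b}(r_1,z_1;s,y).
$$
Integrating last over $(r_n,z_n)$, or over $(r_1,z_1)$, gives the two Duhamel formulas
\begin{align}
(p-p_{a,b})(t,x;s,y)&=\int_s^t\!\!\int p_{a,b}(t,x;r,z)c(r,z)p(r,z;s,y)\dif z\dif r\label{Du1}\\
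&=\int_s^t\!\!\int p(t,x;r,z)c(r,z)p_{a,b}(r,z;s,y)\dif z\dif r.\label{Du2}
\end{align}
Given $r\in(s,t)$, split the integral for $\Theta_n$ according to the number $j$ of times $r_i$ below $r$. Apply the C-K equation for $p_{a,b}$ to the factor whose time interval contains $r$. This gives
$$
\Theta_n(t,x;s,y)=\sum_{j=0}^n\int\Theta_{n-j}(t,x;r,z)\Theta_j(r,z;s,y)\dif z,
$$
and summing over $n$ proves \eqref{CK}. By \eqref{Pert}, $p$ satisfies \eqref{L1} with $\mu(u)=C(u^\beta+K_1(u))$. So $p$ is continuous, by Lemma \ref{Cont} with $h=0$.

\medskip
(2) \emph{Generator.} By \eqref{Pert}, Theorem \ref{Tab}(i) and $\int p_0\dif x=1$, both $\int p\dif y$ and $\int p\dif x$ tend to $1$ uniformly as $t-s\to0$. Together with $p\preceq\varrho_1$, this shows that $P_{t,s}f(x)\to f(x)$ for bounded continuous $f$. It also shows that, for $g\in C_0^\infty(\mR^d)$,
$$
P^*_{t,r}g(z):=\int p(t,x;r,z)g(x)\dif x\to g(z)\quad\text{uniformly as }t-r\to0.
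$$

Let $f\in C_0^\infty(\mR^d)$. In \eqref{Du2}, integrated against $f$, insert \eqref{Dyn} for both $P^{a,b}_{t,s}f$ and $P^{a,b}_{r,s}f$. By Fubini's theorem, which applies since $K_1(T_0)<\infty$,
$$
P_{t,s}f-f=\int_s^tP_{t,r}\big(c(r)f\big)\dif r+\int_s^t\Big(P^{a,b}_{t,u}+\int_u^tP_{t,r}\,c(r)P^{a,b}_{r,u}\dif r\Big)\sL_{a,b}(u)f\dif u.
$$
The operator in large parentheses is $P_{t,u}$, again by \eqref{Du2}. Hence $P_{t,s}f-f=\int_s^tP_{t,r}\sL(r)f\dif r$, and
$$
\frac1{t-s}\int g\,(P_{t,s}f-f)\dif x=\frac1{t-s}\int_s^t\!\!\int P^*_{t,r}g\cdot\sL(r)f\dif z\dif r.
$$
Suppose that $a,b,c\in C([0,\infty);L^1_{\rm loc}(\mR^d))$. Then $r\mapsto\sL(r)f$ is continuous in $L^1(\mR^d)$. Indeed, $f$ and $\nabla f$ have compact support, $\Delta^{\frac12}f$ is bounded and integrable, and $a$ is bounded. Letting $t\downarrow s$ gives \eqref{Gen}.

\medskip
(3) \emph{H\"older estimate.} Let $c\in\mK^{1-\gamma}_d$, and take $T_0$ with $K_{1-\gamma}(T_0)<\infty$. Apply \eqref{Hol} to both occurrences of $p_{a,b}$ in \eqref{Du1}, and then use \eqref{Kato} with $\theta=1-\gamma$. Since $\varrho_1\leq\varrho_{1-\gamma}$ on $\mD_{T_0}$, we obtain \eqref{Hol} with $p$ in place of $p_{a,b}$. This is (iv).

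\medskip
(4) \emph{Gradient estimate.} Let $c\in\mH^\gamma$. Then $c$ is bounded, so step (3) applies. Fix $t,s,y$ and put
$$
g_r(z):=c(r,z)p(r,z;s,y),\qquad v_r:=P^{a,b}_{t,r}g_r,\qquad s<r<t.
$$
By Theorem \ref{Tab}(iv), $v_r\in C^1$, and we may differentiate under the integral sign. If $r\leq(s+t)/2$, then \eqref{Conv} with $\theta=0$ gives
$$
|\nabla v_r(x)|\preceq\int\varrho_0(t,x;r,z)\varrho_1(r,z;s,y)\dif z\preceq\varrho_0(t,x;s,y).
$$
If $r>(s+t)/2$, we use $\int\nabla_xp_{a,b}(t,x;r,z)\dif z=0$ to replace $g_r(z)$ by $g_r(z)-g_r(x)$. By step (3) and $c\in\mH^\gamma$,
$$
|g_r(z)-g_r(x)|\preceq(|x-z|^\gamma\wedge1)\big(\varrho_0(r,z;s,y)+\varrho_0(r,x;s,y)\big).
$$
Here $\varrho_0(r,x;s,y)\preceq\varrho_0(t,x;s,y)$, so \eqref{Conv} and \eqref{Int} give
$$
|\nabla v_r(x)|\preceq\big((t-r)^{\gamma-1}+(t-s)^{-1}\big)\varrho_0(t,x;s,y).
$$
The last bound thus holds for all $r\in(s,t)$, and its supremum over $x$ is integrable in $r$. By \eqref{Du1}, $p=p_{a,b}+\int_s^tv_r\dif r$ is continuously differentiable in $x$, and $|\nabla_xp|\preceq\varrho_0$. This is (v).

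\medskip
(5) \emph{Large times.} For $t-s\geq T_0$, define $p(t,x;s,y)$ by composing the kernels along a partition of $[s,t]$ with steps shorter than $T_0$. By \eqref{CK}, inserting a point does not change the result. So $p$ is well defined and satisfies \eqref{CK} for all times. It is continuous by dominated convergence, since the interior points of the partition can be kept fixed when $s$ and $t$ vary slightly.

Let $T_0\leq t-s\leq T$, and allow the constants to depend on $T$. A bounded number of factors suffices, and each is comparable to a Poisson kernel. So \eqref{Semi} gives (iii). For (iv) and (v), use \eqref{CK} with $r=t-T_0/2$, and apply step (3) or (4) to the first factor. For $\theta\in[0,1]$ we have $\varrho_\theta\asymp\varrho_1$ both at time difference $T_0/2$ and at time difference $t-s$. Hence, by (iii) and \eqref{Semi},
$$
\int\varrho_\theta(t,x;r,z)p(r,z;s,y)\dif z\preceq\varrho_\theta(t,x;s,y).
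$$
Taking $\theta=1-\gamma$ and $\theta=0$ gives (iv) and (v), and completes the proof of Theorem \ref{Main}.\qed

\end{document}
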